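\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}
\DeclareMathOperator{\Res}{\mathsf{Res}}

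\begin{document}
\title{Finiteness of bricks for $p$-solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C20, 16G10, 16G20}
\keywords{bricks, semibricks, $\tau$-tilting finiteness, hyperfocal subgroups, McKay quivers}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$. Hiramae and Kozakai conjectured that the $p$-hyperfocal subgroup of a finite group $G$ decides whether $kG$ has finitely many bricks. We prove this for every $p$-solvable group, in a strong form: the principal block has either at most $\max\{15,(p-1)^2\}$ bricks, or an infinite semibrick whose members all have the same dimension. We also prove the conjecture for every finite group $G$ such that $G/O_{p',p}(G)$ is not almost simple.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The representation type of a group algebra $kG$ can be read off from a Sylow $p$-subgroup of $G$. It is finite or tame exactly when this subgroup is cyclic, or $p=2$ and it is dihedral, semidihedral or generalized quaternion (see \cite{Er}). Here the Klein four group counts as dihedral.

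One would like a similar theorem for \emph{bricks}, the modules whose endomorphism ring is $k$. An algebra has finitely many bricks if and only if it is $\tau$-tilting finite \cite{DIJ}. For a block, this means that there are finitely many basic two-term tilting complexes. Eisele, Janssens and Raedschelders showed that tame blocks have this property \cite{EJR}. It passes from a normal subgroup of $p$-power index to the whole group \cite{KK}, and Clifford's theorem for bricks, due to Kozakai and Sakai \cite{KS}, describes the bricks in that situation. These results point to the \emph{$p$-hyperfocal subgroup} of $G$, that is, a Sylow $p$-subgroup of $O^p(G)$, and they give the ``if'' part of the following statement.

\begin{conjecture}[Hiramae--Kozakai \cite{HK}]\label{conj}
The algebra $kG$ is $\tau$-tilting finite if and only if the $p$-hyperfocal subgroup of $G$ is cyclic, or $p=2$ and it is dihedral, semidihedral or generalized quaternion.
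\end{conjecture}

The ``only if'' part asks for a construction of infinitely many bricks. Hiramae and Kozakai gave one for $G=P\rtimes H$, where $P$ is an abelian $p$-group and $H$ is an abelian $p'$-group, and for certain nonabelian $P$, still with $H$ abelian \cite[Theorems 1.2 and 1.3]{HK}. Hiramae studied generalized symmetric groups in \cite{Hi}. Our first result covers all $p$-solvable groups. In particular it covers all solvable groups, and all groups $P\rtimes H$ with no restriction on the $p$-group $P$ or the $p'$-group $H$.

\begin{theorem}[see Theorem \ref{thm:solvable}]\label{intro1}
For a finite $p$-solvable group $G$, the following are equivalent.
\begin{enumerate}
\item $kG$ is $\tau$-tilting finite.
\item The principal block $B_0(kG)$ is $\tau$-tilting finite.
\item $B_0(kG)$ has no infinite semibrick whose members have the same dimension.
\item The $p$-hyperfocal subgroup of $G$ is cyclic, or $p=2$ and it is isomorphic to $C_2\times C_2$ or $Q_8$.
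\end{enumerate}
If these hold, then $B_0(kG)$ has at most $(p-1)^2$ bricks for odd $p$, and at most $15$ bricks for $p=2$.
\end{theorem}

The equivalence of (1), (2) and (3) proves, for these algebras, the second brick-Brauer--Thrall conjecture \cite{Mo,STV}. That conjecture predicts that an algebra with infinitely many bricks has infinitely many of a single dimension.

Our second result concerns all other finite groups.

\begin{theorem}[see Theorem \ref{thm:general}]\label{intro2}
Let $G$ be a finite group which is not $p$-solvable. If $G/O_{p',p}(G)$ is not almost simple, then $B_0(kG)$ has an infinite semibrick whose members have the same dimension.
\end{theorem}

Thus Conjecture \ref{conj} holds for $G$ unless $G/O_{p',p}(G)$ is almost simple with socle of order divisible by $p$. We do not decide the conjecture for these remaining groups.

The proofs reverse the direction of \cite{KS}. Instead of restricting bricks to a normal subgroup $N$, we lift $G$-invariant semibricks from $N$ to $G$, which is possible for any index. We build such semibricks from bipartite subquivers, from invariant ideals and from direct products. The main difficulty is the case $N=V\rtimes L$, where $V$ is elementary abelian and $L$ is a nonsolvable $p'$-group. The quiver of $kN$ is a McKay quiver, and its separated quiver is wild. This alone does not produce bricks, because a vertex used both as a source and as a sink gives a nilpotent endomorphism. We need a Euclidean subquiver on distinct vertices, and we find one by examining small tensor powers of a constituent of $k\otimes V$. The three-dimensional representations of $A_5$ and $\PSL_2(7)$ need a separate argument, which uses their covariants of degrees $7$ and $8$.

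\medskip
\noindent
{\bf Organization.}
Section \ref{sec:pre} records the results that we quote. Section \ref{sec:inv} constructs and lifts invariant semibricks. Section \ref{sec:coprime} treats normal subgroups with a normal Sylow $p$-subgroup, and Section \ref{sec:main} deduces the two theorems above. Two statements on ordinary characters are proved in the Appendix.

\medskip
\noindent
{\bf Conventions and notation.}
The field $k$ is algebraically closed of characteristic $p>0$. Groups are finite, and modules are finitely generated left modules, counted up to isomorphism. For $N\trianglelefteq G$ we write $\Ind=\Ind_N^G$ and $\Res=\Res^G_N$. The largest $p$-nilpotent normal subgroup of $G$ is $O_{p',p}(G)$. Modules over a $p'$-group are identified with their ordinary characters. A graph is called \emph{Dynkin} if it is a disjoint union of diagrams of types $A$, $D$ and $E$. Equivalently, it contains no Euclidean diagram as a subgraph.

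\section{Preliminaries}\label{sec:pre}

\subsection{Semibricks and normal subgroups}

A \emph{semibrick} is a set of bricks with no nonzero homomorphisms between distinct members. A \emph{wide subcategory} is a full subcategory closed under kernels, cokernels and extensions. We write $\Filt\cS$ for the closure of $\cS$ under extensions.

\begin{theorem}[{\cite[1.2]{Rin}}]\label{thm:ringel}
If $\cS$ is a semibrick, then $\Filt\cS$ is a wide subcategory whose simple objects are the members of $\cS$. The simple objects of any wide subcategory form a semibrick.
\end{theorem}

\begin{theorem}[{\cite[Corollary 3.11, Propositions 3.20 and A.5]{KS}}]\label{thm:KS}
Let $N\trianglelefteq G$ have $p$-power index. For a $kG$-brick $S$, the indecomposable summands of $\Res S$ form one $G$-orbit of $kN$-bricks, and this orbit determines $S$.
\end{theorem}

\subsection{Representations of quivers}

Let $Q$ be an acyclic quiver with Euler form $\langle-,-\rangle_Q$, and put $(\alpha,\beta)=\langle\alpha,\beta\rangle_Q+\langle\beta,\alpha\rangle_Q$. Let $\theta$ be an additive function on an abelian category. A nonzero object $X$ is \emph{$\theta$-stable} if $\theta(X)=0$ and $\theta$ is positive on all proper nonzero subobjects of $X$ \cite{Ki}. A nonzero morphism between $\theta$-stable objects is an isomorphism.

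\begin{proposition}\label{prop:kac}
Let $\beta$ be an indivisible dimension vector with connected support such that $(\beta,e_i)\le0$ for every vertex $i$. Then $Q$ has infinitely many $\theta_\beta$-stable representations of dimension vector $\beta$, where $\theta_\beta=\langle-,\beta\rangle_Q-\langle\beta,-\rangle_Q$.
\end{proposition}

\begin{proof}
An indivisible vector in the fundamental region is a Schur root \cite{Ka}, so the general representation is $\theta_\beta$-stable \cite[Theorem 6.1]{Sc}. There is no dense orbit, since $(\beta,\beta)\le0$.
\end{proof}

\subsection{Affine groups and simple groups}

We call $N=V\rtimes L$ an \emph{affine group} if $V$ is an elementary abelian $p$-group and $L$ is a $p'$-group acting faithfully with $V=[V,L]$. Then $kN$ has only one block, and its simple modules are the members of $\Irr L$. Put $V_k=k\otimes_{\F_p}V$ and let $\phi$ be its character. By Maschke's theorem there is an $L$-equivariant isomorphism of algebras
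\[
kV\cong S(V_k)/(x^p\mid x\in V_k),
\]
and $\dim\Ext^1_{kN}(\psi,\psi')=\langle\phi\psi,\psi'\rangle$ for $\psi,\psi'\in\Irr L$.

For a character $\phi$ of any group $L$ and a subset $I\subseteq\Irr L$, let $\Gamma_\phi(I)$ be the bipartite graph on $\Irr L$ with $\langle\phi\psi,\psi'\rangle$ edges between $\psi\in I$ and $\psi'\notin I$.

\begin{lemma}\label{lem:frattini}
Let $V\rtimes L\trianglelefteq G$, where $V$ is an elementary abelian $p$-group, $L$ is a $p'$-group and $V=[V,L]$. Then there is a surjection $G\to V\rtimes(G/C_G(V))$ which is the identity on $V$.
\end{lemma}

\begin{proof}
The Frattini argument gives $G=VN_G(L)$, and $V\cap N_G(L)=C_V(L)=1$. Factor out the centralizer of $V$ in $N_G(L)$, which is normal in $G$.
\end{proof}

The following facts are all that we need about simple groups.

\begin{proposition}\label{prop:simple}
Let $T$ be a nonabelian simple group.
\begin{enumerate}
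\item $|T|$ is even \cite{FT}.
\item If $3\nmid|T|$, then $T$ is a Suzuki group $\mathrm{Sz}(q)$ with $q\geq8$ \textup{(}Thompson; see \cite[Chapter II]{Gl}\textup{)}. This group has order $q^2(q^2+1)(q-1)$. Its nontrivial irreducible characters have degrees at least $14$ and less than $2q^2$. Its Steinberg character $\mathrm{St}$ is the only one of degree $q^2$, and takes the values $0,\pm1$ on nonidentity elements \cite{Su}.
\item Nontrivial irreducible characters of $T$ have degree at least $3$, and degree $3$ occurs only for $A_5$ and $\PSL_2(7)$ \cite{Bl}.
\item If $T$ has at most $8$ conjugacy classes, then it is $A_5$, $\PSL_2(7)$, $A_6$ or $\PSL_2(11)$, with $5,6,7,8$ classes respectively \cite{VV}.
\end{enumerate}
\end{proposition}

\section{Invariant semibricks}\label{sec:inv}

We work with the weakest of the finiteness conditions in Theorem \ref{intro1}.

\begin{definition}
A group $G$ \emph{satisfies} (F) if every semibrick of $B_0(kG)$-modules of bounded dimension is finite.
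\end{definition}

By inflation, (F) passes to quotient groups. It passes to normal subgroups in the following equivariant form. The wide subcategory in the proof is the one considered in \cite[Proposition 3.7]{KS}.

\begin{proposition}\label{prop:lift}
Suppose that $G$ satisfies \textup{(F)} and $N\trianglelefteq G$. Then every $G$-invariant semibrick $\cS$ of $B_0(kN)$-modules of bounded dimension is finite.
\end{proposition}

\begin{proof}
The category $\cW=\Res^{-1}(\Filt\cS)$ is wide. For $S\in\cS$, Mackey's formula gives $\Res\Ind S\cong\bigoplus_{g\in[G/N]}gS$, so $\Ind S\in\cW$. Since $B_0(kG)$ covers $B_0(kN)$, the component of $\Ind S$ in $B_0(kG)$ is nonzero. It lies in $\cW$, and we choose a subobject $X_S$ of it which is simple in $\cW$.

The modules $X_S$ form a semibrick of bounded dimension, so there are finitely many of them. Now $\Res X_S$ is a nonzero subobject of the semisimple object $\bigoplus gS$ of $\Filt\cS$. Hence $X_S$ determines the $G$-orbit of $S$, and $\cS$ has finitely many orbits.
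\end{proof}

We draw three consequences. The first is an equivariant version, for semibricks, of one direction of Adachi's criterion for algebras with radical square zero \cite{Ad}.

\begin{lemma}\label{lem:dynkin}
Suppose that $G$ satisfies \textup{(F)} and $N\trianglelefteq G$. Let $I$ and $J$ be disjoint finite $G$-invariant sets of $B_0(kN)$-modules whose union is a semibrick. Then the graph with $\dim\Ext^1_{kN}(S,T)$ edges between $S\in I$ and $T\in J$ is Dynkin.

In particular, if $N=V\rtimes L$ is affine, then $\Gamma_\phi(I)$ is Dynkin for every $G$-invariant $I\subseteq\Irr L$, and $\phi$ is a sum of at most three distinct irreducible characters.
\end{lemma}

\begin{proof}
Orient the edges from $I$ to $J$ to obtain a quiver $Q$. Put $\cW=\Filt(I\cup J)$, and consider the modules $M$ admitting an exact sequence
\[
0\to Y\to M\to X\to0\qquad(X\in\add I,\ Y\in\add J).
\]
There are no nonzero maps between $\add I$ and $\add J$ in either direction. So a homomorphism between two such modules amounts to a pair of maps on the end terms compatible with the extension classes. These modules therefore form a category equivalent to that of representations of $Q$. It is closed under subobjects in $\cW$.

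Suppose that $Q$ is not Dynkin, and let $\delta$ be the null root of a Euclidean subgraph. Then $(\delta,e_i)\le0$ for all vertices $i$ of $Q$. The same holds for the indivisible dimension vector $\alpha$ proportional to $\sum_{g\in G}g\delta$. Let $\beta$ be the restriction of $\alpha$ to a connected component of its support. Since $G$ permutes these components transitively, $\beta$ is indivisible, and Proposition \ref{prop:kac} applies to it.

The function $\theta_\alpha=\langle-,\alpha\rangle_Q-\langle\alpha,-\rangle_Q$ is a $G$-invariant additive function on $\cW$, and it agrees with $\theta_\beta$ on the support of $\beta$. Hence the $\theta_\alpha$-stable objects of $\cW$ of a suitable dimension form an infinite $G$-invariant semibrick. This contradicts Proposition \ref{prop:lift}.

For the last assertion, take $I=\{1_L\}$.
\end{proof}

\begin{lemma}\label{lem:ideals}
Suppose that $G$ satisfies \textup{(F)} and $N=P\rtimes L\trianglelefteq G$, where $P$ is a $p$-group and $L$ is a $p'$-group.
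\begin{enumerate}
\item There are only finitely many $L$-invariant ideals $\mathfrak a$ of $kP$ with $(kP/\mathfrak a)^L=k$.
\item Suppose that $N=V\rtimes L$ is affine. Let $R=\bigoplus_jR_j$ be the quotient of $kV$ by the ideal generated by the $L$-invariants of positive degree. Then each $R_j$ is multiplicity-free. If $\psi\in\Irr L$ occurs in both $R_j$ and $R_{j+1}$, then $\langle\phi\psi,\psi\rangle\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $P$ act on $kP$ by left multiplication and $L$ by conjugation. Then $kP/\mathfrak a$ has top $k$ and no other trivial composition factor. A nonzero map between two $kN$-modules with this property is surjective. So those of a given dimension form a $G$-invariant semibrick, which is finite. The module $kP/\mathfrak a$ determines $\mathfrak a$ as its annihilator in $kP$.

(2) If $\psi$ occurs twice in $R_j$, then $R_j$ contains infinitely many copies $X$ of $\psi$, and the ideals $X+R_{>j}$ contradict (1). Next let $\iota\colon X\to X'$ be an isomorphism between copies of $\psi$ in $R_j$ and $R_{j+1}$. If $\psi$ does not occur in $R_1X$, then the ideals
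\[
\{x+c\,\iota(x)\mid x\in X\}+R_1X+R_{>j+1}\qquad(c\in k)
\]
are distinct, which again contradicts (1).
\end{proof}

For the $\tau$-tilting infiniteness of direct products themselves, see \cite{Ko}. We need a construction that is invariant under automorphisms.

\begin{lemma}\label{lem:product}
Let $N=N_1\times\cdots\times N_t\trianglelefteq G$ with $t\ge2$. Suppose that $G$ permutes the factors, and that each $N_i$ satisfies $N_i=O^p(N_i)$ and has order divisible by $p$. Then $G$ does not satisfy \textup{(F)}.
\end{lemma}

\begin{proof}
Fix $i$, and let $E$ be the projective cover of the trivial $kN_i$-module. Consider the nonzero modules without trivial composition factors that are both quotients of $\rad E$ and submodules of $E/\soc E$. Any such module $Z$ satisfies
\[
\Ext^1(k,Z)=\Hom(\rad E,Z)\ne0,\qquad \Ext^1(Z,k)=\Hom(Z,E/\soc E)\neq0 .
\]

We check that one exists. Let $U$ be the sum of the images of all maps $E\to\rad E$. It is nonzero, because $p$ divides $|N_i|$, and $(\rad E)/U$ has no trivial composition factor. Choose a surjection $U\to k\cong\soc E$ and extend it to an endomorphism $f$ of the injective module $E$. Then $f(\rad E)/\soc E$ is a quotient of $(\rad E)/U$. If it were zero, then $f(E)$ would be a nonsplit extension of $k$ by $k$, contrary to $N_i=O^p(N_i)$.

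Let $\cZ_i$ consist of the modules of this kind that have minimal dimension. The image of a nonzero map between two of them is again of this kind, so $\{k\}\cup\cZ_i$ is a semibrick. The outer tensor products of members of these semibricks form a $G$-invariant semibrick of $B_0(kN)$-modules.

Choose $Z_1\in\cZ_1$ and $Z_2\in\cZ_2$, and regard them as $kN$-modules. Let $I$ be the union of the $G$-orbits of $k$ and $Z_1\otimes Z_2$, and $J$ the union of the orbits of $Z_1$ and $Z_2$. These sets are disjoint, since $G$ preserves the number of nontrivial tensor factors. By the K\"unneth formula, our four modules form a cycle in the graph of Lemma \ref{lem:dynkin}.
\end{proof}

\section{Coprime actions}\label{sec:coprime}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:coprime}
Suppose that $G$ satisfies \textup{(F)} and $P\rtimes L\trianglelefteq G$, where $P$ is a $p$-group, $L$ is a $p'$-group and $P=[P,L]$. Then $P$ is cyclic, or $p=2$ and $P$ is isomorphic to $C_2\times C_2$ or $Q_8$.
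\end{theorem}

The proof rests on two lemmas, one for abelian and one for nonabelian normal subgroups.

\begin{lemma}\label{lem:abelian}
Suppose that $G$ satisfies \textup{(F)} and has an affine normal subgroup $N=V\rtimes A$ with $A$ abelian. Then $\dim V\le1$ or $|V|=4$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dynkin}, $V_k$ is a sum of at most three distinct nontrivial linear characters.

Suppose that there are three, say $\alpha,\beta,\gamma$, with eigenvectors $x,y,z$. If $\gamma=\alpha\beta$, then the ideals $(x^2,y^2,z-cxy)$ for $c\in k$ contradict Lemma \ref{lem:ideals}(1). By symmetry, none of $\alpha\beta,\beta\gamma,\gamma\alpha$ lies in $I=\{\alpha,\beta,\gamma\}$. Then $\Gamma_\phi(I)$ contains a hexagon, contrary to Lemma \ref{lem:dynkin}.

Now suppose that $p$ is odd and there are two characters $\alpha,\beta$, of orders $m,n$, with eigenvectors $x,y$. If the subgroup $Z$ of scalars in $A$ were nontrivial, then the affine normal subgroup $V\rtimes Z$ would contradict Lemma \ref{lem:dynkin}. So $Z=1$.

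If $\alpha$ and $\beta$ take values in $\F_p$, then $m,n<p$. Otherwise $A$ is a subgroup of $\F_{p^2}^\times$ meeting $\F_p^\times$ trivially. Its order is then odd and divides $p+1$, so again $m,n<p$. If $\alpha^a=\beta^b$ with $0<a<m$ and $0<b<n$, then the ideals
\[
(xy,\ x^{a+1},\ y^{b+1},\ y^b-cx^a)\qquad(c\in k^\times)
\]
contradict Lemma \ref{lem:ideals}(1). Hence $\langle\alpha\rangle\cap\langle\beta\rangle=1$. In particular $\alpha$ and $\beta$ take values in $\F_p$, and $N=(C_p\rtimes C_m)\times(C_p\rtimes C_n)$. The group $G$ permutes the two eigenlines, hence the two factors. This contradicts Lemma \ref{lem:product}.
\end{proof}

\begin{lemma}\label{lem:nonabelian}
Let $V$ be a finite $\F_p$-vector space, and let $H\le\GL(V)$ be irreducible with a nonabelian minimal normal $p'$-subgroup $M$. Then $G=V\rtimes H$ does not satisfy \textup{(F)}.
\end{lemma}

\begin{proof}
Suppose that it does. Write $M=T_1\times\cdots\times T_t$, with each $T_i$ isomorphic to a simple group $T$. By Proposition \ref{prop:simple}(1), $p$ is odd. The normal subgroup $V\rtimes M$ is affine. Let $\phi$ and $R$ be its character and the algebra of Lemma \ref{lem:ideals}(2).

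As a $kH$-module, $V_k$ is a sum of Galois conjugate simple modules. By Clifford's theorem and Lemma \ref{lem:dynkin},
\[
\phi=\chi_1+\cdots+\chi_r,\qquad r\le3,
\]
where the $\chi_i\in\Irr M$ are distinct and have a common degree $d\ge3$.

\smallskip\noindent
\emph{Case 1: $d=3$.}
Each $\chi_i$ is nontrivial on only one simple factor, so $V\rtimes M$ is the direct product of the groups $[V,T_i]\rtimes T_i$. Lemma \ref{lem:product} gives $t=1$, and $M$ is $A_5$ or $\PSL_2(7)$. Each has two characters $\chi,\chi'$ of degree $3$. We write $\rho_n$ for the unique irreducible character of any other degree $n$.

For $A_5$, both $\chi\rho_5$ and $\chi'\rho_5$ contain $\rho_4$. For $\PSL_2(7)$, both $\chi\rho_7$ and $\chi'\rho_7$ contain $\rho_8$. So $r=2$ would give a double edge in Lemma \ref{lem:dynkin}, and we may assume $\phi=\chi$. Then $5$, respectively $-7$, is a square modulo $p$. As $p\nmid|M|$, this forces $p\ge11$. Thus $kV$ agrees with $S(V_k)$ in degrees at most $10$, and we can use the classical covariants (compare \cite{GNS}).

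For $A_5$, the algebra $S(V_k)$ is free over invariants of degrees $2,6,10$. Modulo these, the trivial character occurs in degrees $0$ and $15$, and $\chi'$ occurs in degrees $3,5,7,8,10,12$. So $\chi'$ occurs in $R_7$ and $R_8$. But $\chi\chi'=\rho_4+\rho_5$, contrary to Lemma \ref{lem:ideals}(2).

For $\PSL_2(7)$, the invariants of positive degree at most $7$ lie in degrees $4$ and $6$, and $\rho_8$ occurs in neither $\chi$ nor $S^3\chi$. On elements of orders $1,3,7$, the character $S^7\chi$ takes the values $36,0,1$ and $\rho_8$ takes the values $8,-1,1$. Elsewhere $\rho_8$ vanishes. Hence $\rho_8$ occurs in $R_7$ with multiplicity $(36\cdot8+48)/168=2$, contrary to Lemma \ref{lem:ideals}(2).

\smallskip\noindent
\emph{Case 2: $d\ge4$ and $\phi$ is real.}
Since $p$ is odd, Lemma \ref{lem:ideals}(2) shows that the nontrivial constituents of $S^2\phi$ have multiplicity one. If $r=1$, then Proposition \ref{prop:real} contradicts Lemma \ref{lem:dynkin}.

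Let $r\ge2$ and $I=\{\chi_1,\dots,\chi_r\}$. A constituent of $\chi_1\chi_2$ outside $I\cup\{1\}$ would form a cycle with $\chi_1,1,\chi_2$ in $\Gamma_\phi(I)$, so there is none. As $\chi_1\chi_2$ is a summand of $S^2\phi$ and contains $1$ at most once, we get $d^2\le3d+1$. This is false.

\smallskip\noindent
\emph{Case 3: $p=3$.}
Here $T=\mathrm{Sz}(q)$. Let $\psi$ be the product of the Steinberg characters of the $T_i$. It is $G$-invariant, so $\chi_1\psi$ has at most three constituents other than $\psi$, counted with multiplicity. Hence, if $\xi\in\Irr T$ is a nontrivial tensor factor of $\chi_1$, then $\xi\,\mathrm{St}$ has at most three constituents other than $\mathrm{St}$. Comparing degrees gives $\xi(1)<\langle\xi\,\mathrm{St},\mathrm{St}\rangle+6$. On the other hand,
\[
\langle\xi\,\mathrm{St},\mathrm{St}\rangle\le\frac{\xi(1)q^4}{|T|}+\frac1{|T|}\sum_{g\in T}|\xi(g)|\le\frac{\xi(1)}7+1 .
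\]
Thus $\xi(1)\le8$, contrary to Proposition \ref{prop:simple}(2).

\smallskip\noindent
\emph{Case 4: $d\ge4$, $p\ge5$ and $\phi$ is not real.}
We first show that $H$ is a $p'$-group. Let $D_j$ be the set of irreducible characters that occur in $\phi^j$ and in no lower power. These sets are $G$-invariant, and they cover $\Irr M$ because $\phi$ is faithful. By Lemma \ref{lem:dynkin}, for $\psi\in D_j$ the product $\phi\psi$ has at most three constituents in $D_{j+1}$. Since $p\ge5$, induction on $j$ shows that any $p$-element $h\in H$ fixes all of $\Irr M$.

So $h$ fixes every conjugacy class of $M$. These classes have $p'$-size, so $C_M(h)$ meets all of them, and $C_M(h)=M$. But the centralizer of $M$ in $\GL(V_k)$ is $(k^\times)^r$. Hence $h=1$.

Thus $G$ itself is affine. Let $\chi\in\Irr H$ be a constituent of $V_k$; its degree is at least $4$. By Lemma \ref{lem:dynkin} with $N=G$, the graph $\Gamma_\chi(I)$ is Dynkin for every $I\subseteq\Irr H$. By Proposition \ref{prop:complex}, $\chi^2$ has a linear constituent $\nu$, so $\chi=\nu\bar\chi$. Since $M$ is perfect, $\chi|_M$ is real. The same holds for the Galois conjugates of $\chi$, so $\phi$ is real, a contradiction.
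\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coprime}]
Put $V=P/\Phi(P)$. We first claim that $\dim V\le1$ or $|V|=4$. For this we may factor out $\Phi(P)$ and then $C_L(V)$, so that $V\rtimes L$ is affine. By Lemma \ref{lem:abelian}, it suffices to show that $L$ is abelian.

Suppose not. The decomposition $V=C_V(L')\times[V,L']$ is $G$-invariant, so $V$ has a simple $\F_pG$-quotient $W$ on which $L'$ acts nontrivially. Put $H=G/C_G(W)$. By Lemma \ref{lem:frattini}, $W\rtimes H$ is a quotient of $G$, so it satisfies (F). Choose a minimal normal subgroup $M$ of $H$ inside the image of $L$. By Lemma \ref{lem:nonabelian}, $M$ is abelian, so Lemma \ref{lem:abelian} gives $\dim W=1$ or $|W|=4$. But then all $p'$-subgroups of $\GL(W)$ are abelian. This contradiction proves the claim.

If $\dim V\le1$, then $P$ is cyclic. Let $|V|=4$. Then $L$ acts on $P$ through a group of order $3$, and $P/P'\cong C_{2^n}\times C_{2^n}$ for some $n$. If $n\ge2$, a quotient of $G$ has the normal subgroup $(C_4\times C_4)\rtimes C_3$. We have $k[C_4\times C_4]=k[x,y]/(x^4,y^4)$, where $x$ and $y$ afford the two nontrivial characters of $C_3$. The ideals $(x^3,y-cx^2)$ for $c\in k$ contradict Lemma \ref{lem:ideals}(1).

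So $|P/P'|=4$, and $P$ is dihedral, semidihedral or generalized quaternion \cite[Theorem 5.4.5]{Go}. Among these groups, only $C_2\times C_2$ and $Q_8$ have an automorphism of order $3$.
\end{proof}

\section{Groups with finitely many bricks}\label{sec:main}

We begin with the $p$-solvable normal subgroups of an arbitrary group.

\begin{proposition}\label{prop:normal}
Suppose that $G$ satisfies \textup{(F)} and $K\trianglelefteq G$ is $p$-solvable. Put $N=O^p(K)$. Then $N/O_{p'}(N)$ is trivial, or $C_{p^a}\rtimes C_e$ with faithful action and $1<e\mid p-1$, or $p=2$ and it is $A_4$ or $\mathrm{SL}_2(3)$.
\end{proposition}

\begin{proof}
Define normal subgroups of $G$ by $N_0=N$, $K_i=O^{p'}(N_i)$ and $N_{i+1}=O^p(K_i)$. Then $N_i/N_{i+1}=P_i\rtimes L_i$, where $P_i=K_i/N_{i+1}$ is a $p$-group and $L_i$ is a $p'$-group. Since $N_i=O^p(N_i)$, we have $P_i=[P_i,L_i]$. So Theorem \ref{thm:coprime} applies to each $P_i$.

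Suppose that $V=P_1/\Phi(P_1)$ is nontrivial. Then $\GL(V)$ is $C_{p-1}$, or $p=2$ and it is $\mathfrak S_3$. In both cases the image of $N_0=O^p(N_0)$ in $\GL(V)$ is a $p'$-group. Hence $K_0$ centralizes $V$, and so does $N_1$. This contradicts $V=[V,L_1]$.

Therefore $K_1=O^p(K_1)=O^{p'}(K_1)$, and $K_1=1$ by $p$-solvability. So $N_1$ is a $p'$-group, and $N/O_{p'}(N)\cong P_0\rtimes(L_0/C_{L_0}(P_0))$ has one of the stated forms.
\end{proof}

We can now prove the theorems of the introduction. Note that (F) is condition (3) of Theorem \ref{intro1}.

\begin{theorem}\label{thm:solvable}
For a $p$-solvable group $G$, the following are equivalent.
\begin{enumerate}
\item $kG$ has finitely many bricks.
\item $B_0(kG)$ has finitely many bricks.
\item $G$ satisfies \textup{(F)}.
\item The $p$-hyperfocal subgroup of $G$ is cyclic, or $p=2$ and it is $C_2\times C_2$ or $Q_8$.
\end{enumerate}
In this case $B_0(kG)$ has at most $(p-1)^2$ bricks if $p$ is odd, and at most $15$ if $p=2$.
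\end{theorem}

\begin{proof}
Clearly (1) implies (2) and (2) implies (3). Proposition \ref{prop:normal} with $K=G$ shows that (3) implies (4). That (4) implies (1) is \cite[Proposition 1.1]{HK}: for $N=O^p(G)$, every block of $kN$ has finite or tame type, hence finitely many bricks \cite{EJR}, and Theorem \ref{thm:KS} applies.

By Theorem \ref{thm:KS}, $B_0(kG)$ has at most as many bricks as $B_0(kN)\cong k[N/O_{p'}(N)]$. We go through the list in Proposition \ref{prop:normal}. The trivial group has one brick. The bricks of $k[C_{p^a}\rtimes C_e]$ are the $e^2$ uniserial modules of length at most $e$. The bricks of $kA_4$ are the string modules of lengths $1,2,3$, of which there are $3+6+6$. Indeed, every other indecomposable module has a common constituent in its top and its socle. Finally, the central involution of $\mathrm{SL}_2(3)$ acts trivially on every brick.
\end{proof}

\begin{theorem}\label{thm:general}
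If $G$ satisfies \textup{(F)} and is not $p$-solvable, then $G/O_{p',p}(G)$ is almost simple with socle of order divisible by $p$.
\end{theorem}

\begin{proof}
Let $K$ be the largest $p$-solvable normal subgroup of $G$. The socle of $G/K$ is a direct product of nonabelian simple groups of order divisible by $p$. By Lemma \ref{lem:product} there is only one factor, so $G/K$ is almost simple. It remains to show that $K$ is $p$-nilpotent.

Suppose not. Then the group $N/O_{p'}(N)$ of Proposition \ref{prop:normal} is nontrivial. Let $V$ be the Frattini quotient of its Sylow $p$-subgroup, so that $|V|$ is $p$ or $4$. By Lemma \ref{lem:frattini}, there is $C\trianglelefteq G$ with $G/C\cong V\rtimes(G/C_G(V))$. This group is solvable, and the image of $K$ in it is not $p$-nilpotent.

The quotient $G/(K\cap C)$ contains the direct product of the normal subgroups
\[
\bar K=K/(K\cap C)\cong KC/C\qquad\text{and}\qquad\bar C=C/(K\cap C)\cong CK/K .
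\]
Since $G/C$ is solvable, $CK/K$ contains the socle of $G/K$. So neither $\bar K$ nor $\bar C$ is $p$-nilpotent, and $O^p(\bar K)\times O^p(\bar C)$ contradicts Lemma \ref{lem:product}.
\end{proof}

\appendix
\section{Euclidean subgraphs of McKay quivers}

This appendix concerns only ordinary characters. The first proposition is related to the classification, by Kiyota and Suzuki \cite{KiS}, of McKay graphs that are paths with loops.

\begin{proposition}\label{prop:real}
Let $M$ be a direct product of nonabelian simple groups. Let $\chi\in\Irr M$ be faithful and real, of degree $d\ge4$, with $\langle S^2\chi,\chi\rangle\le1$. Then there is $I\subseteq\Irr M$, invariant under all automorphisms of $M$ fixing $\chi$, such that $\Gamma_\chi(I)$ is not Dynkin.
\end{proposition}

\begin{proof}
Suppose not. Let $D_j$ be the set of irreducible characters that occur in $\chi^j$ and in no lower power. Since $\chi$ is real, the constituents of $\chi\psi$ for $\psi\in D_j$ lie in $D_{j-1}\cup D_j\cup D_{j+1}$. The graph $\Gamma=\Gamma_\chi(\bigcup_jD_{2j})$ contains all edges between consecutive layers. So it is a connected Dynkin diagram with vertex set $\Irr M$. In particular $|D_2|\le2$, and each member of $D_2$ occurs once in $\chi^2$. By degrees, $S^2\chi$ contains some $\sigma\in D_2$.

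We claim that $\Lambda^2\chi$ contains some $\lambda\in D_2$. Otherwise $\Lambda^2\chi=\varepsilon1+m\chi$ with $\varepsilon\in\{0,1\}$. Degrees give $\varepsilon=0$ and $d=2m+1\ge5$. Let $g\ne1$ and $z=\chi(g)$. Then $\chi(g^2)=z^2-(d-1)z$, that is,
\[
d-\chi(g^2)=(d-z)(1+z).
\]
The inequality $1-\cos2\vartheta\le4(1-\cos\vartheta)$, applied to the eigenvalues of $g$, gives $0\le d-\chi(g^2)\le4(d-z)$. Hence $-1\le z\le3$ for every $g\neq1$. In particular $\chi(g^2)\ge-1$, so $z(d-1-z)\le1$, which forces $z<1$.

Thus all conjugates of the algebraic integer $z$ lie in $[-1,1)$, and $z\in\{0,-1\}$. So $\chi$ takes at most three values. By the Burnside--Brauer theorem \cite[Theorem 4.3]{Is}, $D_3$ is empty. Then $M$ has at most four classes, contrary to Proposition \ref{prop:simple}(4). This proves the claim.

So $\chi$ is the branch vertex of $\Gamma$, with neighbours $1,\sigma,\lambda$, and
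\[
\sigma(1)\ge d(d-1)/2-1>d .
\]
A group automorphism or Galois automorphism that fixes $\chi$ also fixes these three neighbours, hence every vertex of $\Gamma$. Thus $\Gamma_\chi(I)$ is Dynkin for \emph{every} $I$, and all characters of $M$ take values in $\mathbb Q(\chi)\subseteq\mathbb R$.

Suppose that $\Gamma$ has at most $8$ vertices. Since $\PSL_2(7)$ and $\PSL_2(11)$ have nonreal characters, $M$ is $A_5$ or $A_6$. These have irrational characters, so $\chi$ is irrational. Hence $M=A_6$ and $d=8$. But $A_6$ has no irreducible character of degree at least $27$.

So $\Gamma$ has type $D$ and at least $9$ vertices. Write $\{\sigma,\lambda\}=\{\tau,\tau'\}$, where $\tau$ is a leaf. If $\tau'$ occurred in $\chi\tau$, we would obtain $\tilde E_8$ with centre $\tau'$. Its arms would be $\{\tau\}$, $\{\chi,1\}$ and the next five vertices of the long arm of $\Gamma$. Therefore $\chi\tau=\chi+c\tau$ for some $c$, and $(d-c)\tau(1)=d$.

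It follows that $\tau=\lambda$. As $\lambda(1)\geq2$, we have $c\ge d/2$. Since $\lambda^2$ contains $1+c\chi$, we get $\lambda(1)>d/2$, whence $\lambda(1)=d$ and $c=d-1$. Now $\lambda^2-1-(d-1)\chi$ has degree $d-1$, so it contains neither $\sigma$ nor $\lambda$. Hence
\[
1+(d-1)^2=\langle\chi\lambda,\chi\lambda\rangle=\langle\chi^2,\lambda^2\rangle=1+(d-1)\langle\chi^2,\chi\rangle .
\]
So $\chi^2$ contains $1+(d-1)\chi+\lambda$, which has degree $d^2+1$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:complex}
Let $H$ be a group and $\chi\in\Irr H$ of degree $d\ge4$. If $\chi^2$ has no linear constituent, then $\Gamma_\chi(I)$ is not Dynkin for some $I\subseteq\Irr H$.
\end{proposition}

\begin{proof}
For distinct $\psi,\psi'\in\Irr H$, write $\psi\to\psi'$, and call $\psi'$ a \emph{target} of $\psi$, if $\psi'$ occurs in $\chi\psi$. Note that $\psi\to\psi'$ if and only if $\bar\psi'\to\bar\psi$. Suppose that every $\Gamma_\chi(I)$ is Dynkin. The absence of $\tilde A_1$, $\tilde D_4$, $\tilde A_3$ and $\tilde D_5$ gives the following.
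\begin{enumerate}[label=(\alph*)]
\item A target of $\psi$ occurs only once in $\chi\psi$.
\item Every character has at most three targets.
\item Two distinct characters have at most one common target.
\item There are no six distinct characters with $\psi\to\psi',\eta_1,\eta_2$ and $\eta_3,\eta_4\to\psi'$.
\end{enumerate}

By hypothesis $\chi\ne\bar\chi$. So $m=\langle\chi^2,\chi\rangle=\langle\chi\bar\chi,\chi\rangle$ is at most $1$, by (a). Again by (a), we can write
\[
\chi^2=m\chi+\sum_{w\in W}w,\qquad\chi\bar\chi=1+m\chi+\sum_{u\in U}u
\]
for subsets $W,U$ of $\Irr H\setminus\{1,\chi\}$. These two characters have the same norm, so $|U|+1=|W|\le3$. Each of $S^2\chi$ and $\Lambda^2\chi$ contains a member of $W$, so $|W|\ge2$. Also $2\le w(1)\le d(d+1)/2$ for $w\in W$. Since $d\ge4$, this gives
\begin{equation}\label{eq:ineq}
(d-1)(d^2-2d-1)>d+w(1)\qquad(w\in W).
\end{equation}
Put $y_w=\bar\chi w-\chi$, a nonzero character of degree $d(w(1)-1)$. Expanding $\chi^2\bar\chi$ in two ways, we obtain
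\begin{equation}\label{eq:two}
\sum_{w\in W}y_w+m\chi\bar\chi=\sum_{u\in U}(\chi u-\chi)+m\chi^2 .
\end{equation}

\smallskip\noindent
\emph{Case 1: $m=1$.}
Then $U=\{\bar\chi,u\}$, where $u$ is real of degree $d^2-2d-1$, and $|W|=3$. Since $\bar\chi\to1,\chi,u$, rule (d) allows at most one arrow into $u$ from outside $\{\chi,\bar\chi\}$. Conjugating, we get
\[
\chi u=\chi+cu+\varepsilon\bar\chi+z,
\]
where $z$ is zero or an irreducible character different from $\chi,\bar\chi,u$. Here $\varepsilon=1$ if $u\in W$, and $\varepsilon=0$ otherwise.

Suppose that $u\in W$. The bound on $u(1)$ gives $d\le5$. If $d=5$, then $S^2\chi-u$ is linear, which is excluded. If $d=4$, then the other members $w,w'$ of $W$ have degrees $2$ and $3$, and $z(1)=20-7c\in\{6,13,20\}$. So $\chi\to u,w,w'$ and $\bar\chi,\bar z\to u$ contradict (d).

Thus $u\notin W$, and \eqref{eq:two} reads $\sum y_w=cu+z+\sum w$. Comparing multiplicities of $u$, we see that $c=1$ if $z\in W$ and $c=0$ otherwise. The first possibility gives $(d-1)u(1)=d+z(1)$, contrary to \eqref{eq:ineq}.

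So $c=0$, and we can number $W$ so that $y_{w_1}+y_{w_2}$ is a summand of $w_1+w_2+w_3$ and $y_{w_1}$ does not contain $w_3$. Degrees give $w_1(1)+w_2(1)\le d+1$, so $w_1(1),w_2(1)<d$. Hence $y_{w_1}=w_1+w_2$ has degree $d$, and $y_{w_2}=w_3$. This gives $w_1(1)=2$, $w_2(1)=d-2$ and $w_3(1)=d(d-3)$. Their sum is not $d^2-d$, a contradiction.

\smallskip\noindent
\emph{Case 2: $m=0$ and $U=\{u_1,u_2\}$.}
The set $U$ is closed under conjugation and does not contain $\bar\chi$, so $1$ is not a target of $u_j$. By (d), applied to $u_j\to\chi$, the character $u_j$ has at most one target outside $U\cup\{\chi\}$. Call it $z_j$, and put $z_j=0$ if there is none. Let $Y$ be the character in \eqref{eq:two}. It is $z_1+z_2$ plus a combination of $u_1$ and $u_2$, and it is a sum of three nonzero characters $y_w$. If $u_j\notin W$, then
\begin{equation}\label{eq:mult}
\langle Y,u_j\rangle=\#\{w\in W\mid u_j\to w\}\le1
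\end{equation}
by (c).

Suppose that $U\cap W=\emptyset$. Then $Y=z_1+z_2+\sum_{z_j\in W}u_j$, so some $z_j$ lies in $W$. If both do, then $d^3-3d=Y(1)\le d(d+1)+d^2-1$, which is false. If only $z_1=w$ does, then $Y=w+u_1+z_2$, so $y_w=u_1$. Moreover $\chi u_1$ is a summand of $\chi+w+u_1$. Hence $(d-1)d(w(1)-1)\le d+w(1)$, which is false as well.

So we may assume that $u_1\in W$. Then $u_2\notin W$, by (c) for $\chi$ and $\bar\chi$. From $\chi\to u_1$ we get $\bar u_1\to\bar\chi$. If $\bar u_1=u_2$, then $\chi u_2$ is a summand of $\chi+\bar\chi+u_1+u_2$, which gives the false inequality $d(d^2-1)/2\le d^2+2d-1$. Thus $u_1$ and $u_2$ are real, and $z_1=\bar\chi$. By (c), $z_2\ne\bar\chi$.

Suppose that $u_1\to u_2$, or equivalently $u_2\to u_1$. By \eqref{eq:mult}, we have $z_2\notin W$ and $\chi u_2=\chi+u_1+z_2$. Here $z_2\ne0$, because $u_1(1)\le d(d+1)/2$ and $u_2(1)\ge d(d-1)/2-1$. Choose $w\in W\setminus\{u_1,\bar\chi\}$. The three paths
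\[
u_1\leftarrow\chi\to w,\qquad u_1\leftarrow\bar\chi\to1,\qquad u_1\leftarrow u_2\to z_2
\]
form $\tilde E_6$ on seven distinct vertices, a contradiction.

Hence $\chi u_1=\chi+\bar\chi+cu_1$ for some $c$. So $u_1(1)\le2d$ and $u_2(1)\ge d^2-2d-1$. Since $\chi u_1$ is real, $y_{u_1}=\chi u_1-\chi$. By \eqref{eq:two}, $\chi u_2-\chi$ is then a sum of two nonzero characters, and it does not contain $u_1$. By \eqref{eq:mult} it equals $u_2+z_2$, with $z_2\in W$. This contradicts \eqref{eq:ineq}.

\smallskip\noindent
\emph{Case 3: $m=0$ and $U=\{u\}$.}
Now $W$ consists of $\sigma=S^2\chi$ and $\lambda=\Lambda^2\chi$, and $\chi u=\chi+y_\sigma+y_\lambda$. Each of $y_\sigma,y_\lambda$ contains $u$ at most once and has degree greater than $u(1)=d^2-1$. By (a) and (b),
\[
y_\sigma=a+c_\sigma u,\qquad y_\lambda=b+c_\lambda u,
\]
where $\chi,a,b$ are the three targets of $u$. Here $c_w=1$ if $w\in\{a,b\}$, and $c_w=0$ otherwise.

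For $d\ge5$, both $a(1)$ and $b(1)$ are at least $y_\lambda(1)-u(1)=(d+1)(d^2-4d+2)/2$, which exceeds $\sigma(1)$. For $d=4$, we have $a(1)\in\{21,36\}$ and $b(1)\in\{5,20\}$, while $\sigma(1)=10$ and $\lambda(1)=6$. So $c_\sigma=c_\lambda=0$, and $a(1)=d(d+2)(d-1)/2$.

The character $\chi\sigma$ has the same norm as $\bar\chi\sigma=\chi+a$. So it has two irreducible constituents, namely $S^3\chi$ and its complement, of degrees $d(d+1)(d+2)/6$ and $d(d^2-1)/3$. Neither is $a$, by degrees. Neither is $\sigma$, since $\sigma$ does not occur in $\bar\chi\sigma$. As $\langle\bar\chi a,\chi\rangle=0$, rules (a) and (c) give
\[
\langle\bar\chi a,a\rangle=\langle\bar\chi a,\bar\chi\sigma\rangle=\langle\chi a,\chi\sigma\rangle\le1 .
\]

Finally, write
\[
\bar\chi a=u+x+x',\qquad x=\sigma\bar\sigma-1-u,\qquad x'=\sigma\bar\lambda-u .
\]
Both $x$ and $x'$ are characters, as they are restricted from $\GL_d(\mathbb C)$. They contain neither $\chi$ nor $u$, and they contain each of $a,b$ at most once. For $d\ge5$,
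\[
x(1)>x'(1)=(d^2-1)(d^2-4)/4>d^3-2d=a(1)+b(1).
\]
For $d=4$, the degrees of $x,x',a,b$ are $84,45,36,20$. So in all cases $x$ and $x'$ have constituents $\eta$ and $\eta'$ outside $\{\chi,u,a,b\}$, and $\eta\neq\eta'$ by (a). Now $u\to a,\chi,b$ and $\eta,\eta'\to a$ contradict (d).
\end{proof}

\end{document}
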